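\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\medskip}

\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\PP{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\Se{{\mathcal S}}
\def\T{{\mathcal T}}
\def\N{{\mathbb N}}
\def\dist{{\rm dist}}
\def\hub{{\rm hub}}

\begin{document}

\title{Coarse Erd\H{o}s-P\'{o}sa property of directed cycles in minor excluded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Younger conjectured, and Reed, Robertson, Seymour and Thomas proved, that a digraph without $k$ disjoint directed cycles can be made acyclic by deleting a bounded number of vertices.
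We study the large-scale version of this statement, in which the cycles must be far apart in the underlying graph and balls are deleted instead of vertices.
For undirected cycles this version is known to hold in all graphs.
For directed cycles it fails even in subcubic graphs.

We prove that it holds in every proper minor-closed family, with the optimal radius.
If the underlying graph of a locally finite digraph has no $K_t$-minor, then either there are $k$ directed cycles pairwise at distance greater than $2s$, or all directed cycles are met by $f(t,k,s)$ balls of radius $s$.
The same is true for long directed cycles and for strongly connected digraphs containing a fixed butterfly minor of a cylindrical grid.
It follows that a topological minor-closed family satisfies the large-scale version of Younger's conjecture if and only if it excludes a minor.
\end{abstract}

\section{Introduction}\label{sec:intro}

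Erd\H{o}s and P\'{o}sa \cite{ep} showed that the number of vertices needed to meet all cycles of a graph\footnote{Graphs and digraphs are finite unless they are described as locally finite.} is bounded in terms of the maximum number of disjoint cycles.
Younger \cite{y} conjectured in 1973 that the same holds for directed cycles.
His conjecture was proved more than twenty years later.

\begin{theorem}[Reed, Robertson, Seymour and Thomas \cite{rrst}]\label{younger}
For every $k$ there exists $f$ such that every digraph has either $k$ disjoint directed cycles or a set of at most $f$ vertices meeting all directed cycles.
\end{theorem}

Coarse graph theory \cite{gp} asks which dualities of this kind survive when ``disjoint'' is replaced by ``far apart'' and vertices are replaced by balls.
For undirected cycles the answer is known.
Ahn, Gollin, Huynh and Kwon \cite{aghk} treated cycles at distance at least two.
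Dujmovi\'{c}, Joret, Micek and Morin \cite{djmm} treated every distance $r$, using balls of radius linear in $r$.
Chudnovsky et al.\ \cite{cdjkmms} extended this to long cycles, and Albrechtsen, Bonamy, Bourneuf and Davies \cite{abbd} to fat cycles.
All these theorems hold in every graph.

Paths between two sets behave differently.
Nguyen, Scott and Seymour \cite{nss} showed that Menger's theorem has no coarse analog in general graphs, even in an approximate form.
Liu \cite{l} then proved the approximate form for every proper minor-closed family, and Bla\v{z}ej, Pilipczuk and Protopapas \cite{bpp} proved it independently for surfaces.

This paper concerns the coarse version of Theorem \ref{younger}.
Let $D$ be a digraph and let $G$ be its underlying graph.
All distances are measured in $G$.
For $S \subseteq V(G)$, we write $N_G^{\leq s}[S]$ for the set of vertices at distance at most $s$ from $S$.
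A set $\G$ of graphs has the \emph{coarse Younger property} if there are functions $f$ and $g$ such that the following holds for all $k$ and $r$.
Every digraph whose underlying graph is in $\G$ has either $k$ directed cycles pairwise at distance at least $r$, or at most $f(k,r)$ balls of radius $g(k,r)$ whose union meets all directed cycles.

\begin{question}\label{question}
Does every proper minor-closed family have the coarse Younger property?
\end{question}

This is the counterpart for Younger's conjecture of the question from \cite{nss} that Liu answered for Menger's theorem.
We have not seen it stated in print.
For families of bounded tree-width, a positive answer follows from the tree-decomposition lemma in \cite{l}.
We know of no earlier result for directed cycles beyond that case, even in planar graphs.

The hypothesis in Question \ref{question} is needed, as the following examples show.
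\begin{itemize}
\item Subcubic graphs.
Take disjoint long directed cycles $C_1,\dots,C_n$, and add one arc from $C_i$ to $C_j$ whenever $i<j$.
Place the ends of these arcs more than $2g$ apart along each cycle.
The only directed cycles are $C_1,\dots,C_n$, and any two of them are adjacent.
A ball of radius $g$ meets at most two of them, so at least $n/2$ balls are needed.
\item Packings with overlap.
Fix $c \geq 2$.
Instead of the arcs above, add for every $c+1$ of the cycles a new vertex with one arc to each of them, again with widely spaced ends.
Now any $c+1$ directed cycles meet a common ball of radius one, and at least $n/(c+1)$ balls of radius $g$ are needed.
So a half-integral relaxation does not help in general digraphs.
\end{itemize}

\subsection{Main result (the basic form)}

We answer Question \ref{question} positively.

\begin{theorem}\label{main_cycles}
For any $t,k,s \in \N$, there exists $f \in \N$ such that the following holds.
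Let $D$ be a locally finite digraph whose underlying graph $G$ has no $K_t$-minor.
Then either $D$ contains $k$ directed cycles pairwise at distance greater than $2s$, or there exists $Z \subseteq V(G)$ with $|Z| \leq f$ such that $D-N_G^{\leq s}[Z]$ has no directed cycle.
\end{theorem}

Equivalently, the $s$-neighborhoods of the directed cycles have the ordinary Erd\H{o}s-P\'{o}sa property.
In particular, one can take $g(k,r)=\lfloor r/2 \rfloor$, which depends neither on $k$ nor on the excluded minor.
The radius $s$ cannot be lowered.
To see this, join one vertex to many disjoint directed cycles by paths of length $s$.
The cycles are then pairwise at distance $2s$, and a ball of radius $s-1$ meets at most one of them.
Our bound on the number of balls does depend on $s$; see Section \ref{sec:concluding}.

A family that is closed under topological minors and excludes no minor contains all subcubic graphs.
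So Theorem \ref{main_cycles} and the first example above give a characterization.

\begin{corollary}
A topological minor-closed family has the coarse Younger property if and only if it is contained in a proper minor-closed family.
\end{corollary}

\subsection{Other strongly connected digraphs}

Our proof uses only two facts about directed cycles: they are strongly connected, and they occur in cylindrical walls (defined in Section \ref{subsec:walls}).
For $h \geq 2$, call a class $\C$ of nonempty finite strongly connected digraphs \emph{$h$-abundant} if every cylindrical wall of order $h$ has a subdigraph in $\C$.
Subdigraphs that belong to $\C$ are called \emph{$\C$-subdigraphs}.

\begin{theorem}\label{main_general}
For any $t,h,k,s \in \N$ with $h \geq 2$, there exists $f \in \N$ such that the following holds for every $h$-abundant class $\C$.
Let $D$ be a locally finite digraph whose underlying graph $G$ has no $K_t$-minor.
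Then either $D$ has $k$ $\C$-subdigraphs pairwise at distance greater than $2s$, or there exists $Z \subseteq V(G)$ with $|Z| \leq f$ such that $N_G^{\leq s}[Z]$ meets every $\C$-subdigraph of $D$.
\end{theorem}

Theorem \ref{main_cycles} is the case in which $\C$ consists of the directed cycles.
The following classes are also $h$-abundant for a suitable $h$:
\begin{itemize}
\item the directed cycles of length at least $\ell$;
\item the subdivisions of a strongly connected digraph that has a subdivision in some cylindrical wall;
\item the strongly connected digraphs that have $H$ as a butterfly minor, where $H$ is a fixed butterfly minor of a cylindrical grid.
\end{itemize}
For the last two classes, Theorem \ref{main_general} is a coarse version of the Erd\H{o}s-P\'{o}sa theorems of Amiri, Kawarabayashi, Kreutzer and Wollan \cite{akkw}.

\section{Proof sketch and organization of this paper}

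The frame of the proof comes from Liu \cite{l}.
Induction on $k$ produces a tangle that points to the objects we want to pack.
The structure theorem of Robertson and Seymour gives boundedly many apices for this tangle.
Once the balls around the apices are discarded, the embedding restricts short paths, and so topological separation forces metric separation.

Liu completes this plan by routing new paths in the surface.
We cannot do so, since a cycle routed in the underlying graph need not be directed.
Nor can we shorten a cycle along a short path of $G$.
We take our cycles from the directed grid theorem instead.
This leaves two tasks.

The first task is to find a cylindrical wall that lies where the tangle points.
A large set of disjoint cycles that contains no $k$ far-apart cycles has a vertex close to many of its members.
We show that a bounded set of \emph{hubs} accounts for all such vertices.
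We discard the balls around the hubs, take a new set of disjoint cycles, and repeat.
Ramsey's theorem then gives many sets of cycles such that cycles from different sets always intersect.
This is done in Section \ref{sec:hubs}.
We use the result twice: once to obtain walls, and once to show that one of these walls is on the large side of every separation in the tangle.

The second task is to show that no vertex is close to many well-separated layers of that wall.
Such a vertex would give many short paths with a common end $v$, which is not an apex.
The structure theorem lets us split $v$ into many vertices without creating a large clique minor.
But the splitting turns the short paths into many disjoint jumps across the wall, and these force a large clique minor.
This is done in Section \ref{sec:apices}.

Section \ref{sec:prep} collects the known results that we need, and Section \ref{sec:main} proves Theorem \ref{main_general}.

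\section{Preparation}\label{sec:prep}

\subsection{Notation}

We write $\N$ for the set of positive integers and $[n]$ for $\{1,\dots,n\}$.
For the rest of the paper we fix $s \geq 1$ and $t$.
We may assume $t \geq 5$.
All constants may depend on $s$ and $t$, but they never depend on the graph.

A \emph{packing} in a graph $G$ is a set of pairwise vertex-disjoint nonempty connected subgraphs.
Strongly connected subdigraphs are regarded as connected subgraphs of the underlying graph.
A vertex is \emph{near} a subgraph if their distance is at most $s$.
Two subgraphs are \emph{far apart} if their distance is greater than $2s$, that is, if no vertex is near both.
For a subgraph $W$, a \emph{$W$-path} is a path of positive length that has both ends in $W$ and has no internal vertex and no edge in $W$.

\subsection{Tangles}

A \emph{separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs whose union is $G$.
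Its \emph{order} is $|V(A \cap B)|$.
A \emph{tangle of order $\theta$} is a set $\T$ of separations of order less than $\theta$ with the following properties:
\begin{itemize}
\item[(T1)] $\T$ contains $(A,B)$ or $(B,A)$ for every separation $(A,B)$ of order less than $\theta$;
\item[(T2)] no three members $(A_i,B_i)$ of $\T$ satisfy $A_1 \cup A_2 \cup A_3=G$;
\item[(T3)] no member $(A,B)$ of $\T$ satisfies $V(A)=V(G)$.
\end{itemize}
If $|Z|<\theta$, then the pairs $(A-Z,B-Z)$ with $(A,B) \in \T$ and $Z \subseteq V(A \cap B)$ form a tangle $\T-Z$ of order $\theta-|Z|$ in $G-Z$ \cite{rsX}.
We call a subgraph $F$ \emph{$\T$-large} if $V(F) \not\subseteq V(A)$ for every $(A,B) \in \T$.

\subsection{Havens and cylindrical walls}\label{subsec:walls}

Let $n \geq 2$.
The \emph{cylindrical grid of order $n$} consists of disjoint directed cycles $C_1,\dots,C_n$ of length $2n$ and disjoint directed paths $P_1,\dots,P_{2n}$ on $n$ vertices.
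Every $C_i$ visits $P_1,\dots,P_{2n}$ in this order.
The path $P_j$ visits $C_1,\dots,C_n$ in this order if $j$ is odd, and in the reverse order if $j$ is even.
To obtain a \emph{cylindrical wall of order $n$}, replace each vertex of degree four by an arc that both its cycle and its path traverse, and then subdivide arcs arbitrarily.
We call the resulting cycles $C_i$ the \emph{rings} and the resulting paths $P_j$ the \emph{spokes}.

A vertex of the wall has \emph{level} $i$ if it lies on $C_i$, or on a spoke strictly between $C_i$ and $C_{i+1}$.
A set of subgraphs of the wall is \emph{$b$-spaced} if the levels of any two vertices from different members differ by at least $b$.
A \emph{belt} is the union of consecutive rings $C_i,\dots,C_{i'}$ and the parts of all $2n$ spokes between them.
Its \emph{extreme levels} are $i$ and $i'$.
A belt with $h \geq 2$ rings contains a cylindrical wall of order $h$.

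A \emph{haven of order $w$} in a digraph $D$ assigns a strong component $\beta(X)$ of $D-X$ to every set $X$ of fewer than $w$ vertices, so that $\beta(X') \subseteq \beta(X)$ whenever $X \subseteq X'$.
A haven of order $w$ forces directed tree-width at least $w-1$ \cite{jrst}.
Hence the directed grid theorem of Kawarabayashi and Kreutzer gives the following.

\begin{theorem}[\cite{jrst,kk}]\label{grid}
For every $n \geq 2$ there exists $w$ such that every digraph with a haven of order $w$ contains a cylindrical wall of order $n$.
\end{theorem}

The next lemma is standard (see \cite{akkw,rrst}).

\begin{lemma}\label{thin}
For any $n \geq 2$ and $N \in \N$, there exists $\gamma$ such that the following holds for every class $\C$ of nonempty strongly connected digraphs.
If a digraph $D$ contains no cylindrical wall of order $n$, then it has either $N$ disjoint $\C$-subdigraphs or a set of at most $\gamma$ vertices meeting all $\C$-subdigraphs.
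\end{lemma}

\begin{pf}
Let $w$ be given by Theorem \ref{grid}.
Put $\gamma_1=0$ and $\gamma_N=w+2\gamma_{N-1}$.
We show by induction that $\gamma_N$ works.
Let $N \geq 2$, and assume that $D$ has no $N$ disjoint $\C$-subdigraphs.

Suppose that for every $X$ with $|X|<w$, exactly one strong component of $D-X$ contains a $\C$-subdigraph.
These components form a haven of order $w$, contrary to Theorem \ref{grid}.
So for some $X$ with $|X|<w$, the number of such components is not one.
If it is zero, then $X$ is the required set.
Otherwise let $D_1$ be one of them, and let $D_2=D-X-V(D_1)$.
Every $\C$-subdigraph of $D-X$ lies in $D_1$ or in $D_2$, and each of $D_1,D_2$ contains one.
Hence neither contains $N-1$ disjoint ones, and we apply induction to both.
\end{pf}

We also need the fact that many long jumps across a wall give a clique minor.

\begin{lemma}\label{jumps}
For every $t' \in \N$ there exists $q \geq 2$ such that the following holds.
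Let a graph $G$ contain the underlying graph $W$ of a belt of a cylindrical wall of order at least $5q^2$.
Suppose that $G$ has $q$ disjoint $W$-paths, with ends $x_i,y_i$ for $i \in [q]$.
Suppose also that the level of each $x_i$ differs by at least $q$ from the level of $y_i$, from the level of every other $x_j$, and from both extreme levels.
Then $G$ has a $K_{t'}$-minor.
\end{lemma}

\begin{pf}
We use a result of Kawarabayashi, Thomas and Wollan \cite[Section 4]{ktw}.
A \emph{mesh} is a union of disjoint paths called rows and disjoint paths called columns, such that every row meets every column in a path and these intersections occur in the same order as in a grid.
A mesh contracts to a plane grid.
For vertices $x,y$ of the mesh, let $d(x,y)+1$ be the least number of points in which a curve in the plane joining their images meets this grid.
Their result is that there are $k_0$ and $\ell$, depending only on $t'$, with the following property.
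A graph has a $K_{t'}$-minor if it contains a mesh $M$ and $k_0$ disjoint $M$-paths whose ends $x_i,y_i$ satisfy $d(x_i,y_i) \geq \ell$ and $d(x_i,x_j) \geq \ell$ for all $i \neq j$.

Let $q=k_0+\ell+10$.
The belt $W$ has at least $10q^2$ spokes, and our paths have $2q$ ends.
So some two consecutive spokes are more than $q$ spokes away from all these ends, in both cyclic directions.
Delete the interiors of the ring segments between these two spokes.
What remains of $W$ is a mesh $M$, and our paths are $M$-paths.

A curve from $x_i$ to $y_i$, or from $x_i$ to $x_j$, either reaches the outer face of the grid or crosses all rows between its ends.
In both cases it meets the grid at least $q-4$ times.
So the result of \cite{ktw} applies.
\end{pf}

\subsection{Segregations and arrangements}

A \emph{society} $(S,\Omega)$ is a graph $S$ with a cyclic ordering $\Omega$ of a set $\overline{\Omega} \subseteq V(S)$.
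A \emph{segregation} of $G$ is a set of societies whose graphs are edge-disjoint and have union $G$, such that a vertex shared by two of them belongs to $\overline{\Omega}$ for both.

An \emph{arrangement} in a surface represents the vertices in the sets $\overline{\Omega}$ by distinct points and the societies by closed disks.
The disk of $(S,\Omega)$ has the points of $\overline{\Omega}$ on its boundary in the order $\Omega$, and two disks meet only in points representing common vertices.
The arrangement is \emph{proper} if the disks of the societies with $|\overline{\Omega}|>3$ are disjoint.

If $\Omega$ lists $u_1,\dots,u_l$, then a \emph{vortical decomposition} of $(S,\Omega)$ is a path-decomposition $(X_1,\dots,X_l)$ of $S$ with $u_i \in X_i$ for all $i$.
Its \emph{adhesion} is $\max_i|X_i \cap X_{i+1}|$.

\begin{theorem}[{\cite[(3.1)]{rsXVI} and \cite[(8.1)]{rsIX}}]\label{structure}
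There exist $\kappa,\rho,\xi,\theta_0$ such that the following holds.
Let $\T$ be a tangle of order $\theta \geq \theta_0$ in a $K_t$-minor free graph $G$.
Then there exist $Z \subseteq V(G)$ with $|Z| \leq \xi$ and a segregation $\Se$ of $G-Z$ such that
\begin{enumerate}
\item $\Se$ has a proper arrangement in a surface in which $K_t$ cannot be drawn,
\item at most $\kappa$ members of $\Se$ have $|\overline{\Omega}|>3$, and each of them has a vortical decomposition of adhesion at most $\rho$, and
\item if $(S,\Omega) \in \Se$ and $(A,B) \in \T-Z$ has order at most $(\theta-|Z|)/2$, then $B \not\subseteq S$.
\end{enumerate}
\end{theorem}

The members with $|\overline{\Omega}|>3$ are called \emph{vortices}, and the others are called \emph{cells}.

A graph is \emph{$(g,\kappa,a)$-almost embeddable} if it can be built as follows.
Draw a graph in a surface whose components have Euler genus at most $g$, avoiding the interiors of at most $\kappa$ disjoint closed disks.
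Along the boundary of each disk, attach a society that has a vortical decomposition with bags of size at most $a$.
These societies must be pairwise disjoint.

\begin{theorem}[Joret and Wood \cite{jw}]\label{almost}
For any $g,\kappa,a$ there exists $t_0$ such that no $(g,\kappa,a)$-almost embeddable graph has a $K_{t_0}$-minor.
\end{theorem}

\subsection{Weak reachability}

Let $V(G)$ be linearly ordered.
A vertex $v$ \emph{weakly reaches} a vertex $w$ if they are joined by a path of length at most $s$ whose least vertex is $w$.
Weak coloring numbers are bounded in proper minor-closed families.

\begin{theorem}[see \cite{hoqrs}]\label{wcol}
There exists $\omega$ such that every $K_t$-minor free graph has a linear order of its vertices in which every vertex weakly reaches at most $\omega$ vertices.
\end{theorem}

From now on every $K_t$-minor free graph comes with such an order.

\section{Packings with distinct hubs}\label{sec:hubs}

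\subsection{Hubs}

The first lemma adapts an argument used for balls by Chepoi, Estellon and Vax\`{e}s \cite{cev} and by Bousquet and Thomass\'{e} \cite{bt}.

\begin{lemma}\label{voronoi}
Let $\PP$ be a packing in a $K_t$-minor free graph $G$, partitioned into at least $t$ nonempty classes of equal size.
If no two members from different classes are far apart, then some vertex is near at least $|\PP|/(2t^3)$ members of $\PP$.
\end{lemma}

\begin{pf}
Suppose not.
For any two members from different classes, fix a vertex near both.
Choose $t$ distinct classes at random, and choose random members $F_1,\dots,F_t$, one from each of these classes.
Let $z_{ij}$ be the vertex fixed for $F_i$ and $F_j$.

Given $F_i$ and $F_j$, every other $F_l$ is uniformly distributed over at least $|\PP|/3$ members.
So $z_{ij}$ is near $F_l$ with probability less than $3/(2t^3)$.
There are fewer than $t^3/2$ choices of $\{i,j\}$ and $l$.
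Hence we can choose $F_1,\dots,F_t$ so that each $z_{ij}$ is near $F_l$ only for $l \in \{i,j\}$.

Assign every vertex of the component containing $F_1,\dots,F_t$ to a closest $F_i$, preferring the least index.
The set $V_i$ of vertices assigned to $F_i$ contains $V(F_i)$.
It also contains every shortest path from one of its vertices to $F_i$.
So $G[V_i]$ is connected.

Let $x$ lie on a shortest path from $z_{ij}$ to $F_i$, and let $x \in V_l$.
Then
$$\dist_G(z_{ij},F_l) \leq \dist_G(z_{ij},x)+\dist_G(x,F_i) \leq s,$$
so $l \in \{i,j\}$.
The same holds on a shortest path from $z_{ij}$ to $F_j$.
Thus $G[V_i \cup V_j]$ contains a path from $F_i$ to $F_j$, and so some edge joins $V_i$ and $V_j$.
Hence $V_1,\dots,V_t$ give a $K_t$-minor, a contradiction.
\end{pf}

Let $c_0=t^2s+1$ and $c=c_0\omega$.
A vertex is \emph{heavy} for a packing $\PP$ if it is near at least $c$ members of $\PP$.
A vertex $w$ is a \emph{hub} of $\PP$ if at least $c_0$ members of $\PP$ contain a vertex that weakly reaches $w$.
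We denote the set of hubs by $\hub(\PP)$.

A packing of bounded size can have arbitrarily many heavy vertices, but it has boundedly many hubs.
Weak reachability was used in a similar role, for packing and covering balls, by Dvo\v{r}\'{a}k \cite{d}.

\begin{lemma}\label{few_hubs}
For every $N \in \N$ there exists $\eta(N)$ such that the following hold for every packing $\PP$ of size $N$ in a $K_t$-minor free graph.
\begin{enumerate}
\item Every vertex that is heavy for $\PP$ weakly reaches a hub of $\PP$.
\item $|\hub(\PP)| \leq \eta(N)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $z$ be heavy, and take paths of length at most $s$ from $z$ to $c$ different members.
Both ends of each path weakly reach its least vertex.
Since $z$ weakly reaches at most $\omega$ vertices, some $c_0$ of these paths have the same least vertex.
That vertex is a hub, so Statement 1 holds.

Let $w$ be a hub.
Choose $c_0$ members, and for each of them a path of length at most $s$ from $w$ to that member, with least vertex $w$.
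We may assume that only the last vertex of each path lies in its own member.
Each path meets at most $s$ other members.

For a random set of $t$ of these $c_0$ members, consider the ordered pairs $(F,F')$ of distinct members in the set such that the path to $F$ meets $F'$.
Their expected number is at most $t(t-1)s/(c_0-1)<1$.
So there is a set $I_w$ of $t$ members with no such pair.
In particular, $w$ lies in no member of $I_w$.

Let $T_w$ be the union of the corresponding $t$ paths with their last vertices removed.
Then $T_w$ is connected and has at most $ts$ vertices.
It is disjoint from every member of $I_w$ and has a neighbor in each of them.
Every vertex of $T_w$ weakly reaches $w$.
Hence each vertex lies in at most $\omega$ of the graphs $T_w$, and each $T_w$ meets at most $ts\omega$ of them, including itself.

Put $\eta(N)=t^2s\omega\binom{N}{t}$, and suppose that there are more than $\eta(N)$ hubs.
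Then more than $t^2s\omega$ of them have the same set $I_w$.
Among these we can greedily choose $t$ whose graphs $T_w$ are disjoint.
Together with the members of $I_w$, they give a $K_{t,t}$-minor and hence a $K_t$-minor.
This proves Statement 2.
\end{pf}

\subsection{Crossing packings}

A sequence $\PP_1,\dots,\PP_m$ of packings is \emph{independent} if, whenever $i<j$, no hub of $\PP_i$ is near a member of $\PP_j$.
Two packings \emph{cross} if every member of one shares a vertex with every member of the other.

\begin{lemma}\label{independent}
In a $K_t$-minor free graph, every vertex is heavy for at most $\omega$ terms of an independent sequence of packings.
\end{lemma}

\begin{pf}
Every hub of $\PP_j$ is near a member of $\PP_j$.
So the sets $\hub(\PP_1),\dots,\hub(\PP_m)$ are disjoint.
The lemma now follows from Statement 1 of Lemma \ref{few_hubs} and Theorem \ref{wcol}.
\end{pf}

\begin{lemma}\label{crossing}
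For any $k,m',N' \in \N$, there exist $m,N \in \N$ such that the following holds.
Let $\PP_1,\dots,\PP_m$ be an independent sequence of packings of size $N$ in a $K_t$-minor free graph.
Then either
\begin{enumerate}
\item $\bigcup_{i=1}^m\PP_i$ has $k$ members that are pairwise far apart, or
\item some $m'$ of the packings have subsets of size $N'$ that pairwise cross.
\end{enumerate}
\end{lemma}

\begin{pf}
By increasing $m'$ and $N'$, we may assume that $m' \geq k$, $m'>4t^3\omega$ and $N'>4t^3c$.
Give each pair of members from different packings one of three colors: they are far apart, they intersect, or neither holds.
Choose $m$ so that every 3-coloring of the edges of $K_m$ has a monochromatic $K_{m'}$.

Let $N$ be large, and apply the bipartite Ramsey theorem to each pair of packings in turn.
We obtain subsets $\Q_i \subseteq \PP_i$ of size $N'$ such that, for all $i \neq j$, all pairs between $\Q_i$ and $\Q_j$ have the same color.
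By the choice of $m$, this color is the same throughout some $m'$ of the sets $\Q_i$.
The first two colors give Statements 1 and 2.

Suppose that it is the third color.
Then the union of these $m'$ sets is a packing of size $m'N'$ that satisfies the hypothesis of Lemma \ref{voronoi}.
But by Lemma \ref{independent}, every vertex is near at most $\omega N'+cm'<m'N'/(2t^3)$ of its members, a contradiction.
\end{pf}

\section{Walls away from the apices}\label{sec:apices}

It is familiar from the proof of the flat wall theorem \cite{ktw} that a given wall has few vertices with many scattered connections to it.
We need one set of vertices that serves all walls in a tangle at once, since we must delete it before we choose the wall.
The apices are such a set.

\begin{lemma}\label{apex}
There exist $\theta,\xi,b,c^*,n^* \in \N$ such that for every tangle $\T$ of order $\theta$ in a $K_t$-minor free graph $G$, there exists $Z \subseteq V(G)$ with $|Z| \leq \xi$ and with the following property.

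Let $W \subseteq G-N_G^{\leq s}[Z]$ be the underlying graph of a cylindrical wall of order at least $n^*$.
Let $\Q$ be a $b$-spaced set of $\T$-large connected subgraphs of $W$.
Then every vertex of $G$ is near fewer than $c^*$ members of $\Q$.
\end{lemma}

\begin{pf}
We define the following numbers.
\begin{itemize}
\item Let $\kappa,\rho,\xi,\theta_0$ be given by Theorem \ref{structure}. Let $a=2\rho+3$ and $\theta=\theta_0+\xi+2a$.
\item Let $g$ be the largest Euler genus of a connected surface in which $K_t$ cannot be drawn.
\item Let $t_0$ be given by Theorem \ref{almost} for $(g,\kappa,a)$, and let $t'=\max\{t_0,t+a\}$.
\item Let $q$ be given by Lemma \ref{jumps} for $t'$. Let $b=5sq$ and $n^*=5q^2$.
\item Let $p=4aq(\kappa+1)$ and $c^*=(2p+5)^{s+1}$.
\end{itemize}

Apply Theorem \ref{structure} to obtain $Z$ and $\Se$.
Fix the arrangement and the vortical decompositions.
We cover $V(G)-Z$ by \emph{pieces}, each with a \emph{boundary}.
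For a cell $(S,\Omega)$, the set $V(S)$ is a piece with boundary $\overline{\Omega}$.
For a vortex, each bag $X_i$ is a piece, and its boundary consists of $u_i$ and the vertices of $X_i$ that lie in another bag.
Pieces arising from different cells or different bag indices are regarded as different.

Write $\partial P$ for the boundary of a piece $P$.
Then $|\partial P| \leq 2\rho+1$ for a bag and $|\partial P| \leq 3$ for a cell, so $|\partial P| \leq a$ in both cases.
Every edge of $G-Z$ has both ends in some piece, and a vertex of $P-\partial P$ belongs to no other piece.

Let $W$ and $\Q$ be as in the statement.

\medskip
\noindent{\bf Claim 1:} Every piece meets at most $a$ members of $\Q$.

\noindent{\bf Proof of Claim 1:}
Let $P$ be a piece arising from $(S,\Omega)$.
There is a separation $(A,B)$ of $G-Z$ with $A=S[P]$ and $V(A \cap B)=\partial P$.
Its order is at most $a \leq (\theta-|Z|)/2$.
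By Statement 3 of Theorem \ref{structure}, $(B,A) \notin \T-Z$.
So $(A,B) \in \T-Z$, and hence $P$ contains no $\T$-large subgraph.

The members of $\Q$ are connected and avoid $Z$.
So every member that meets $P$ also meets $\partial P$.
Since the members are disjoint, the claim follows.
$\Box$
\medskip

Suppose to the contrary that some vertex $z$ is near $c^*$ members of $\Q$.
In each of these members, \emph{mark} one vertex at distance at most $s$ from $z$.

\medskip
\noindent{\bf Claim 2:} There exist a vertex $v$, a belt $W'$ of $W$ not containing $v$, and $p$ paths in $G-Z$ from $v$ to distinct marked vertices of $W'$, such that
\begin{itemize}
\item the paths have length at most $s$ and pairwise share only $v$, and
\item the levels of these marked vertices differ from both extreme levels of $W'$ by at least $b$.
\end{itemize}

\noindent{\bf Proof of Claim 2:}
In a breadth-first search tree rooted at $z$, take the union of the paths from $z$ to the marked vertices.
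This is a rooted tree of depth at most $s$ with at least $(2p+5)^{s+1}$ vertices.
So it has a vertex $v$ with at least $2p+5$ children.
Hence there are $2p+5$ paths of positive length from $v$ to marked vertices that pairwise share only $v$.
All their vertices are near $W$, so they avoid $Z$.

If $v \notin V(W)$, let $W'=W$.
Otherwise let $i$ be the level of $v$.
Consider the belt formed by the rings of index less than $i$ and the belt formed by the rings of index greater than $i$.
Neither contains $v$, and together they contain all marked vertices except at most one.
Let $W'$ be one that contains the ends of at least $p+2$ of our paths.

Among the paths that end in $W'$, discard the two whose ends have the lowest and the highest level.
Any $p$ of the remaining paths are as required.
$\Box$
\medskip

We call the paths in Claim 2 \emph{legs}.
Assign each leg to a piece that contains both ends of its first edge.
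A leg assigned to $P$ either has a vertex other than $v$ in $\partial P$, or lies entirely in $P$.
There are at most $a$ legs of the first kind, and by Claim 1 at most $a$ of the second kind.

By the choice of $p$, there are legs $L_1,\dots,L_{2q}$ assigned to distinct pieces $P_1,\dots,P_{2q}$ that are all cells or are all bags of one vortex.
Each $P_i$ contains $v$, so $v \in \partial P_i$.
If the pieces are bags, we number them along the vortical decomposition.
If they are cells, we number them in the order in which their disks occur around $v$.
In the latter case at most one vortex disk contains the point $v$, and if there is one, then we start the numbering just after it.

Let $G'$ be obtained from $G-Z$ by deleting all edges at $v$ and adding new vertices $v_1,\dots,v_q$, where $v_i$ is adjacent to the second vertex of $L_{2i-1}$ and the second vertex of $L_{2i}$.

\medskip
\noindent{\bf Claim 3:} $G'$ has no $K_{t'}$-minor.

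\noindent{\bf Proof of Claim 3:}
For each piece $P$, obtain $P'$ and $\partial'P$ from $P$ and $\partial P$ by removing $v$, and adding $v_i$ if $P \in \{P_{2i-1},P_{2i}\}$.
Then $|\partial'P| \leq a$, and every edge of $G'$ has both ends in some $P'$.
Let $J$ be the graph on $\{v_1,\dots,v_q\} \cup \bigcup_P\partial P$ in which two vertices are adjacent if they lie in a common set $\partial'P$.

We show that $J$ is $(g,\kappa,a)$-almost embeddable.
For each cell $P$, draw a complete graph on $\partial P$ in its disk, allowing parallel edges.
For each vortex, the boundaries of its bags, taken in order, form a vortical decomposition of the union of the complete graphs on these boundaries.
Its bags have size at most $2\rho+1$.

Suppose that $P_1,\dots,P_{2q}$ are cells.
Delete the edges at $v$ that do not come from these cells.
For each $i$, the remaining edges at $v$ that come from $P_{2i-1}$ and $P_{2i}$ are consecutive around $v$, and no vortex disk lies between them.
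So we can detach them from $v$ and give them the common end $v_i$ without creating a crossing.

Suppose that $P_1,\dots,P_{2q}$ are bags.
Delete all edges at $v$, and add $v_i$ to the boundaries of all bags from $P_{2i-1}$ to $P_{2i}$.
These $q$ intervals are disjoint, so each boundary gains at most one vertex.
Every set $\partial'P$ from this vortex is contained in one of the enlarged boundaries.
In both cases we obtain the required almost embedding.
So $J$ has no $K_{t_0}$-minor.

For each piece $P$, let $J_P$ be obtained from $G'[P']$ by making $\partial'P$ a clique.
Since $J_P-\partial'P$ is a subgraph of $G$, the graph $J_P$ has no $K_{t+a}$-minor.
Now $G'$ is a subgraph of the graph obtained by gluing each $J_P$ to $J$ along the clique $\partial'P$.
A complete minor of a clique-sum is a minor of one of the summands, so the claim follows.
$\Box$
\medskip

The belt $W'$ avoids $Z$ and $v$, so it is a subgraph of $G'$.
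For $i \in [q]$, let $R_i$ be the path obtained from $L_{2i-1} \cup L_{2i}$ by replacing $v$ with $v_i$.
The paths $R_1,\dots,R_q$ are disjoint.
Each has length at most $2s$ and joins two vertices of $W'$ whose levels differ by at least $b>2sq$.

List the vertices of $R_i$ that lie in $W'$ in order, starting from the marked end of $L_{2i-1}$.
Some two consecutive vertices in this list have levels differing by at least $q$.
Let $x_i,y_i$ be the first such pair.
Since $q \geq 2$, they are not adjacent in $W'$.
So the subpath of $R_i$ between them is a $W'$-path.

The level of $x_i$ is within $2sq$ of the level of the marked end of $L_{2i-1}$.
Hence it differs by at least $b-4sq \geq q$ from the level of every other $x_j$ and from both extreme levels of $W'$.
By Lemma \ref{jumps}, $G'$ has a $K_{t'}$-minor.
This contradicts Claim 3.
\end{pf}

\section{Minor-closed families}\label{sec:main}

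\subsection{Finite digraphs}

In this subsection, $\C$ is an $h$-abundant class and $D$ is a digraph whose underlying graph $G$ has no $K_t$-minor.
As in \cite{l}, the induction shrinks the region in which we look for objects, while distances are always measured in the whole graph.

Let $U \subseteq V(D)$.
We say that $U$ is \emph{$k$-free} if $D[U]$ has no $k$ $\C$-subdigraphs that are pairwise far apart in $G$.
Let $\tau(U)$ be the least size of a set $Z \subseteq V(G)$ such that $N_G^{\leq s}[Z]$ meets every $\C$-subdigraph of $D[U]$.
Subsets of $k$-free sets are $k$-free, and every $Z \subseteq V(G)$ satisfies
\begin{equation}\label{deletion}
\tau(U-N_G^{\leq s}[Z]) \geq \tau(U)-|Z|.
\end{equation}

\begin{lemma}\label{wall}
For any $k \in \N$ and $n \geq 2$, there exists $\tau_0$ such that if $U$ is $k$-free and $\tau(U)>\tau_0$, then $D[U]$ contains a cylindrical wall of order $n$.
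\end{lemma}

\begin{pf}
Let $w$ be given by Theorem \ref{grid} for $n$.
Let $m,N$ be given by Lemma \ref{crossing} for $(k,m',N')=(k,2,w)$.
Let $\gamma$ be given by Lemma \ref{thin} for $n$ and $N$.
Define $\tau_0=\gamma+m\eta(N)$.

Suppose that $D[U]$ contains no cylindrical wall of order $n$.
We choose packings $\PP_1,\dots,\PP_m$ of size $N$ in turn.
Given $\PP_1,\dots,\PP_{i-1}$, let
$$U_i=U-N_G^{\leq s}\Big[\bigcup_{j<i}\hub(\PP_j)\Big].$$
By (\ref{deletion}) and Lemma \ref{few_hubs}, $\tau(U_i)>\gamma$.
So Lemma \ref{thin} gives a set $\PP_i$ of $N$ disjoint $\C$-subdigraphs of $D[U_i]$.

The resulting sequence is independent, and $U$ is $k$-free.
By Lemma \ref{crossing}, there are two crossing packings $\Q_1,\Q_2$, each consisting of $w$ $\C$-subdigraphs of $D[U]$.
If $|X|<w$, then each of $\Q_1,\Q_2$ has a member that avoids $X$.
Since the packings cross, all members of $\Q_1 \cup \Q_2$ that avoid $X$ lie in one strong component $\beta(X)$ of $D[U]-X$.
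This defines a haven of order $w$ in $D[U]$, contrary to Theorem \ref{grid}.
\end{pf}

The case $U=V(D)$ of the next theorem is Theorem \ref{main_general} for finite digraphs.

\begin{theorem}\label{finite}
For every $k \in \N$, there exists $f_k$, depending only on $t,h,k,s$, such that $\tau(U) \leq f_k$ for every $k$-free set $U \subseteq V(D)$.
\end{theorem}

\begin{pf}
We use induction on $k$, with $f_1=0$.
For $k \geq 2$, we define the following numbers.
\begin{itemize}
\item Let $\theta,\xi,b,c^*,n^*$ be given by Lemma \ref{apex}.
\item Let $m'=\theta\omega+2$ and $N'=\theta c+R(k,2t^3c^*)$, where $R$ denotes the Ramsey number.
\item Let $m,N$ be given by Lemma \ref{crossing} for $(k,m',N')$.
\item Let $n=\max\{n^*,N(h+b)\}$, and let $\tau_0$ be given by Lemma \ref{wall} for $k$ and $n$.
\item Define $f_k=2f_{k-1}+3\theta+\xi+m\eta(N)+\tau_0$.
\end{itemize}
Suppose to the contrary that $U$ is $k$-free and $\tau(U)>f_k$.

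For a separation $(A,B)$ of $G$, let
$$U_A=\{u \in U: N_G^{\leq s}[\{u\}] \subseteq V(A)-V(B)\},$$
and define $U_B$ symmetrically.
The $s$-neighborhood of a connected subgraph is connected.
Hence
\begin{itemize}
\item[(i)] if no vertex of $V(A \cap B)$ is near a $\C$-subdigraph $F$ of $D[U]$, then $F$ lies in $D[U_A]$ or in $D[U_B]$.
\end{itemize}
The next two claims are the tangle argument of \cite{l}, applied to $s$-neighborhoods.

\medskip
\noindent{\bf Claim 1:} If $(A,B)$ has order less than $\theta$, then exactly one of $D[U_A]$ and $D[U_B]$ has a $\C$-subdigraph.

\noindent{\bf Proof of Claim 1:}
At least one of them does, by (i) and because $\tau(U)>\theta$.
Suppose that both do.
Every subdigraph of $D[U_A]$ is far apart from every subdigraph of $D[U_B]$.
So $U_A$ and $U_B$ are both $(k-1)$-free.
By (i) and induction, $\tau(U) \leq \theta+2f_{k-1}$, a contradiction.
$\Box$
\medskip

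Let $\T$ consist of the separations $(A,B)$ of order less than $\theta$ such that $D[U_B]$ has a $\C$-subdigraph.

\medskip
\noindent{\bf Claim 2:} $\T$ is a tangle of order $\theta$ in $G$.

\noindent{\bf Proof of Claim 2:}
Claim 1 gives (T1).
Let $(A_i,B_i) \in \T$ for $i \in [3]$.
Since $\tau(U)>3\theta$, there is a $\C$-subdigraph $F$ of $D[U]$ such that no vertex of $\bigcup_{i=1}^3V(A_i \cap B_i)$ is near $F$.
By (i) and Claim 1, $F$ is disjoint from $A_1 \cup A_2 \cup A_3$.
This gives (T2) and (T3).
$\Box$
\medskip

Let $Z$ be given by Lemma \ref{apex} for $\T$.
We choose cylindrical walls $W_1,\dots,W_m$ and packings $\PP_1,\dots,\PP_m$ of size $N$ in turn.
Given $\PP_1,\dots,\PP_{i-1}$, let
$$U_i=U-N_G^{\leq s}\Big[Z \cup \bigcup_{j<i}\hub(\PP_j)\Big].$$
By (\ref{deletion}) and Lemma \ref{few_hubs}, $\tau(U_i)>\tau_0$.
By Lemma \ref{wall}, $D[U_i]$ contains a cylindrical wall $W_i$ of order $n$.
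Since $n \geq N(h+b)$, this wall has a $b$-spaced set of $N$ belts with $h$ rings each.
Each of these belts contains a $\C$-subdigraph, because $\C$ is $h$-abundant.
Let $\PP_i$ consist of one $\C$-subdigraph from each belt.

The sequence $\PP_1,\dots,\PP_m$ is independent, and $U$ is $k$-free.
By Lemma \ref{crossing}, there are a set $I \subseteq [m]$ of size $m'$ and pairwise crossing packings $\Q_i \subseteq \PP_i$ of size $N'$, for $i \in I$.
Fix $i \in I$.

\medskip
\noindent{\bf Claim 3:} Every member of $\Q_i$ is $\T$-large.

\noindent{\bf Proof of Claim 3:}
Let $(A,B) \in \T$.
By Lemma \ref{independent}, at most $\theta\omega$ of the packings $\PP_j$ have a heavy vertex in $V(A \cap B)$.
So there exists $j \in I-\{i\}$ such that $\PP_j$ has none.
Then fewer than $\theta c$ members of $\Q_j$ have a vertex of $V(A \cap B)$ near them.
Let $F$ be any other member of $\Q_j$.
By (i) and Claim 1, $F$ is disjoint from $A$.
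Every member of $\Q_i$ meets $F$, and so has a vertex outside $V(A)$.
$\Box$
\medskip

The wall $W_i$ avoids $N_G^{\leq s}[Z]$, and $\Q_i$ is $b$-spaced.
By Claim 3 and Lemma \ref{apex}, every vertex is near fewer than $c^*$ members of $\Q_i$.

On the other hand, $|\Q_i| \geq R(k,2t^3c^*)$, and no $k$ members of $\Q_i$ are pairwise far apart.
So $\Q_i$ has $2t^3c^*$ members no two of which are far apart.
Lemma \ref{voronoi}, applied with classes of size one, gives a vertex near $c^*$ of them.
This contradiction proves the theorem.
\end{pf}

\subsection{Locally finite infinite digraphs}

\noindent{\bf Proof of Theorem \ref{main_general}.}
Assume that $D$ has no $k$ $\C$-subdigraphs that are pairwise far apart.
Consider the family of sets $N_G^{\leq s}[V(F)]$, where $F$ ranges over the $\C$-subdigraphs of $D$.
These sets are finite, since $D$ is locally finite.
We must meet all of them with at most $f_k$ vertices.

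Take finitely many $\C$-subdigraphs, and let $U$ be the union of their vertex sets.
The finite digraph $D'=D[N_G^{\leq s}[U]]$ contains every path of length at most $2s$ in $G$ between two vertices of $U$.
So $U$ is $k$-free in $D'$.
By Theorem \ref{finite}, every finite subfamily of our family is met by at most $f_k$ vertices.

It remains to show that a family of finite sets is met by $f$ vertices whenever each of its finite subfamilies is.
We use induction on $f$.
We may assume that the family has a member $S$, so $f \geq 1$.
Suppose that for every $z \in S$, some finite subfamily of the sets avoiding $z$ cannot be met by $f-1$ vertices.
Then these subfamilies and $S$ form a finite subfamily that cannot be met by $f$ vertices, a contradiction.
So for some $z \in S$, the inductive hypothesis gives $f-1$ vertices that meet all sets avoiding $z$.
Adding $z$ completes the proof.
\enspace\vrule height5pt depth0pt width5pt

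\section{Concluding remarks}\label{sec:concluding}

The radius in Theorem \ref{main_cycles} is optimal, but the number of balls depends on $s$.
For undirected paths, Liu \cite{l} removes this dependence by rescaling the metric and passing to a quasi-isometric graph.
A quasi-isometry of the underlying graph does not preserve directed cycles, so that argument is not available here.
We leave the following open.

\begin{question}
Can the number of balls in Theorem \ref{main_cycles} be bounded in terms of $t$ and $k$ only, possibly after multiplying the radius by a constant?
\end{question}

Section \ref{sec:hubs} applies to arbitrary connected subgraphs.
Strong connectivity is needed only to turn crossing packings into a wall that contains the objects.
A directed path between two prescribed sets need not lie in any wall, so our proof does not decide the directed version of Liu's theorem.

\begin{question}
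Let the underlying graph of $D$ have no $K_t$-minor, and let $X,Y \subseteq V(D)$.
Suppose that there are no $k$ directed paths from $X$ to $Y$ pairwise at distance at least $r$.
Can all directed paths from $X$ to $Y$ be met by balls whose number and radius are bounded in terms of $t$, $k$ and $r$?
\end{question}

\end{document}
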